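\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\E}{\mathbb E}
\newcommand{\gl}{\lambda}

\begin{document}

\title{A short proof of the threshold phenomenon for random independent sets in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galvin showed that an independent set drawn from the hard-core distribution on the hypercube $Q_d$ undergoes a sharp transition at $\gl=1$, and he estimated the partition function and the sizes of both sides of the set for $\gl\geq c\log d/d^{1/3}$. His proof and its later refinements rest on Sapozhenko's graph container lemma.

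We give a short, self-contained proof. In place of the container lemma we differentiate a partition function with respect to $\gl$, and bound the derivative by an isoperimetric inequality of Talagrand, whose one-paragraph proof is included. Neither entropy nor the cluster expansion is used. The argument works for all $\gl\geq 600\log d/\sqrt d$, which is slightly more than the widest range previously known. At $\gl=1$ it gives the Korshunov--Sapozhenko asymptotics for the number of independent sets in $Q_d$.
\end{abstract}

\section{Introduction and statement of results}

Let $Q_d$ be the graph on $\{0,1\}^d$ whose edges join strings at Hamming distance one, and let $\cE$ and $\cO$ be its sets of even and odd vertices. For $\gl>0$, the {\em hard-core distribution} ${\rm hc}(\gl)$ gives an independent set $I$ of $Q_d$ probability $\gl^{|I|}/Z_\gl(Q_d)$, where $Z_\gl(Q_d)=\sum_I\gl^{|I|}$ is the {\em partition function}. We write $I_{\min}$ and $I_{\max}$ for the smaller and the larger of $I\cap\cE$ and $I\cap\cO$, breaking ties arbitrarily.

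Korshunov and Sapozhenko \cite{KS} proved that $Z_1(Q_d)\sim 2\sqrt e\,2^{2^{d-1}}$, and Sapozhenko's graph container method \cite{Sap} led to a second proof (see \cite{GalExp}). Kahn \cite{Kahn} showed by an entropy argument that for fixed $\gl$ the set $I_{\min}$ is typically much smaller than $I_{\max}$. Galvin \cite{Gal} proved a weighted container lemma, and with it he found that $I_{\min}$ ceases to be empty in a window of width of order $1/d$ around $\gl=1$. Our purpose is to give a simpler proof of Galvin's results.

The statements involve the quantity
$$
\mu=\frac{\gl}{2}\left(\frac{2}{1+\gl}\right)^d
$$
and the following ranges of $\gl=\gl(d)$:
\begin{gather}
\gl\geq 1+\frac{\omega(1)}{d}, \label{r1}\\
|\gl-1|\leq\frac{O(1)}{d}, \label{r2}\\
\sqrt2-1+\frac{(\sqrt2+\Omega(1))\log d}{d}\leq\gl\leq 1-\frac{\omega(1)}{d}, \label{r3}\\
\frac{600\log d}{\sqrt d}\leq\gl\leq\sqrt2-1+\frac{(\sqrt2+o(1))\log d}{d}. \label{r4}
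\end{gather}
These are the ranges of \cite{Gal}, except that there (\ref{r4}) begins at $c\log d/d^{1/3}$. Logarithms are natural, asymptotic notation refers to $d\to\infty$, and {\em a.a.s.} means with probability $1-o(1)$.

\begin{thm} \label{thm-thresh}
Let $I$ have distribution ${\rm hc}(\gl)$.
\begin{enumerate}
\item In range (\ref{r1}), a.a.s. $I_{\min}=\emptyset$ and
\begin{equation} \label{max123}
\left||I_{\max}|-\frac{\gl 2^{d-1}}{1+\gl}\right|\leq 2^{d/2}\sqrt{\log d}.
\end{equation}
\item In range (\ref{r2}), (\ref{max123}) holds a.a.s. If $\gl=1+(k+o(1))/d$ with $k$ constant, then $|I_{\min}|$ converges in distribution to a Poisson variable of mean $\frac12e^{-k/2}$.
\item In range (\ref{r3}), for every $\varepsilon>0$, a.a.s. (\ref{max123}) holds and
$$
\big||I_{\min}|-\mu\big|\leq\sqrt{(2+\varepsilon)\mu\log\mu}.
$$
\item In range (\ref{r4}), for every function $K=K(d)\to\infty$, a.a.s. $|I_{\min}|=(1+o(1))\mu$ and
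\begin{equation} \label{max4}
\left||I_{\max}|-\frac{\gl 2^{d-1}}{1+\gl}\right|\leq\max\left\{d(\log d)\left(\frac{2}{1+\gl}\right)^d,\ K2^{d/2}\right\}.
\end{equation}
\end{enumerate}
\end{thm}

The fourth part differs from that of \cite[Theorem 1.1]{Gal} in two ways. First, the estimate for $|I_{\min}|$ is sharper: it implies the bounds $\mu/(4\log m)\leq|I_{\min}|\leq em^2\mu$ given there, for every $m\geq2$. Second, \cite{Gal} has only the first term of the maximum in (\ref{max4}). If that term is $\omega(2^{d/2})$, as it is for all $\gl\leq\sqrt2-1+\sqrt2\log d/d$, then a slowly growing $K$ recovers the bound of \cite{Gal} exactly. In the remaining sliver at the top of (\ref{r4}), that bound does not exceed the order of the standard deviation of a binomial variable, and the correction is necessary (see the end of Section \ref{sec-thresh}).

\begin{thm} \label{thm-Z}
We have
$$
\frac{Z_\gl(Q_d)}{(1+\gl)^{2^{d-1}}}=
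\begin{cases}
2+o(1) & \text{in range (\ref{r1}),}\\
(2+o(1))e^{\mu} & \text{in ranges (\ref{r2}) and (\ref{r3}),}\\
e^{(1+o(1))\mu} & \text{in range (\ref{r4}).}
\end{cases}
$$
\end{thm}

The other two theorems of \cite{Gal}, on the structure of $I_{\min}$ and on long-range influence, take only a few more lines. A nonempty subset of $\cE$ (or $\cO$) is {\em $2$-linked} if it is connected in the graph joining vertices at distance two. The {\em $2$-components} of a set are its maximal $2$-linked subsets.

\begin{thm} \label{thm-more}
Let $I$ have distribution ${\rm hc}(\gl)$, with $\gl\geq600\log d/\sqrt d$.
\begin{enumerate}
\item In ranges (\ref{r1})--(\ref{r3}), a.a.s. every $2$-component of $I_{\min}$ is a single vertex. In range (\ref{r4}), a.a.s. $I_{\min}$ has $(1+o(1))\mu$ $2$-components. For a fixed integer $m\geq1$ and fixed $\gl>2^{1/(m+1)}-1$, a.a.s. no $2$-component of $I_{\min}$ has more than $m$ vertices.
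\item For distinct $u,v\in\cE$ and $y\in\cO$,
$$
\Pr(u\in I\mid y\in I)\leq\frac{2+o(1)}{(1+\gl)^{d-1}},\qquad
\Pr(u\in I\mid v\in I)\sim\frac{\gl}{1+\gl}.
$$
\end{enumerate}
\end{thm}

Galvin's results have since been refined. Jenssen and Perkins \cite{JP} combined his container lemma with the cluster expansion and obtained much finer asymptotics. Jenssen, Malekshahian and Park \cite{JMP} iterated the container algorithm to reach $\gl\geq C\log^2d/\sqrt d$, and the estimate $|I_{\min}|\sim\mu$ appears there. Hadas and Peled \cite{HP} used entropy to prove long-range order for $\gl\geq C\log d/d$. Their bound on $|I_{\min}|$ is of the form $2^d/d^{C'}$ at such $\gl$, and their estimates do not give the asymptotics above. As far as we know, every earlier proof of Theorems \ref{thm-thresh} and \ref{thm-Z} goes through a container lemma.

Section \ref{sec-overview} describes the argument and the origins of its parts. Section \ref{sec-prelim} collects the tools and states the main lemma (Lemma \ref{lem-main}). The theorems are deduced in Section \ref{sec-proofs}, and the main lemma is proved in Section \ref{sec-main}.

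\section{Overview} \label{sec-overview}

For $A\subseteq\cE$ with neighbourhood $N(A)$, the independent sets with $I\cap\cE=A$ contribute $(1+\gl)^{2^{d-1}}w(A)$ to the partition function, where
$$
w(A)=\gl^{|A|}(1+\gl)^{-|N(A)|}.
$$
This weight is multiplicative over $2$-components, and the single vertices have total weight $\mu$. The theorems follow once the other $2$-linked sets are shown to have negligible weight. This reduction is that of \cite{KS,Gal}, and we carry it out with an auxiliary distribution like the one in \cite{JP}.

The difficulty lies with the large $2$-linked sets. The container method approximates such a set by random sampling and a covering theorem, refines the approximation algorithmically, and then counts reconstructions. Our replacement for these steps is the following observation. Put $\gl=e^u-1$ and consider
$$
\Psi(u)=\sum_A(e^u-1)^{|A|}e^{-b(u)|N(A)|},
$$
where $A$ runs over a family closed under taking subsets. The choice $b(u)=u$ gives the weights $w$. Differentiating shows that $\Psi'/\Psi$ is at most a weighted average of
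$$
\sum_xe^{-b(u)|N(x)\setminus N(A)|}-b'(u)|N(A)|.
$$
The sum over $x$ is a smoothed count of the vertices whose neighbourhoods lie inside $N(A)$. Once $b(u)\geq1/\sqrt d$, isoperimetry bounds it by $(1-\Omega(1/\sqrt d))|N(A)|$, up to a small error. So $b$ may grow a little more slowly than $u$ while $\Psi$ hardly increases. For the true weights this is a gain of a factor $(1+\gl)^{-\Omega(|N(A)|/\sqrt d)}$.

The error is proportional to the number of available vertices $x$. To control it we confine $A$ to a set of size at most $d|N(A)|$, using a maximal subset of $A$ with disjoint neighbourhoods.

Bounding a partition function through its logarithmic derivative is the idea behind the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}. Locating a linked set by a sparse linked subset is a rudimentary form of an idea of Sapozhenko \cite{Sap}. The isoperimetric inequality is Talagrand's \cite{Tal}; a relative of it was proved by Kahn and Park \cite{KP} for use in counting maximal independent sets of $Q_d$. What we believe to be new is the interpolation above, and the fact that it makes the container lemma unnecessary here. We do not reprove that lemma, which applies to more general graphs.

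\section{Preliminaries} \label{sec-prelim}

From now on $d$ is large and $\gl\geq600\log d/\sqrt d$. Set
$$
n=2^{d-1},\qquad q=\frac1{1+\gl},\qquad p=\frac{\gl}{1+\gl},\qquad s=\log(1+\gl),
$$
so that $\mu=n\gl q^d$ and
\begin{equation} \label{s-large}
s\geq\frac{500\log d}{\sqrt d}.
\end{equation}
In particular $q^d$ and $\mu/n\leq q^{d-1}$ tend to $0$ faster than any power of $1/d$, uniformly in $\gl$.

For $A\subseteq\cE$ and $x\in\cE$ let
$$
r_A(x)=|N(x)\setminus N(A)|\qquad\text{and}\qquad[A]=\{x\in\cE:r_A(x)=0\}.
$$
Call $A$ {\em small} if $|[A]|\leq n/2$, and make the same definitions in $\cO$. Subsets of small sets are small. By regularity $|[A]|\leq|N(A)|\leq d|A|$, so every set of size at most $n/(2d)$ is small. We write $\cP$ for the family of small $2$-linked subsets of $\cE$.

\begin{lemma} \label{lem-side}
If $I$ is independent, then $A=I\cap\cE$ or $B=I\cap\cO$ is small.
\end{lemma}

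\begin{proof}
Since $N([A])=N(A)$, the set $[A]\cup B$ is independent. For the same reason so is $[A]\cup[B]$. As $Q_d$ has a perfect matching, $|[A]|+|[B]|\leq n$.
\end{proof}

\begin{lemma} \label{lem-trees}
A graph with $n$ vertices and maximum degree at most $\Delta$ has at most $n(4\Delta)^{k-1}$ connected vertex sets of size $k$.
\end{lemma}

\begin{proof}
A depth-first traversal of a spanning tree of the set makes $k-1$ forward and $k-1$ backward steps. There are $n$ choices for its start, at most $4^{k-1}$ for the order of the two kinds of step, and at most $\Delta$ for each forward step.
\end{proof}

The next lemma, with a better constant, is due to Talagrand \cite{Tal}. We include the standard induction (see also \cite{BG}). For $D\subseteq\{0,1\}^k$, let $h_D(z)$ be the number of neighbours of $z$ outside $D$ if $z\in D$, and $0$ otherwise.

\begin{lemma} \label{lem-tal}
Let $f(\alpha)=\alpha(1-\alpha)$. For $D\subseteq\{0,1\}^k$ and uniformly random $z$, we have $\E\sqrt{h_D(z)}\geq f(|D|/2^k)$.
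\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\geq1$, let $D_0,D_1\subseteq\{0,1\}^{k-1}$ be the sections of $D$ along the last coordinate, with densities $\alpha_0,\alpha_1$. We may assume that $\delta=\alpha_0-\alpha_1\geq0$. We have $h_D(\cdot,1)\geq h_{D_1}$ and $h_D(\cdot,0)=h_{D_0}+{\bf 1}_{D_0\setminus D_1}$. By convexity of the Euclidean norm in the plane, and then by induction,
$$
\E\sqrt{h_D(\cdot,0)}\geq\sqrt{\big(\E\sqrt{h_{D_0}}\big)^2+\big(\E{\bf 1}_{D_0\setminus D_1}\big)^2}
\geq\sqrt{f(\alpha_0)^2+\delta^2}\geq f(\alpha_0)+\frac{\delta^2}2.
$$
The last step holds because $f(\alpha_0)+\delta^2/4\leq1$. Hence $\E\sqrt{h_D}$ is at least $\frac12(f(\alpha_0)+f(\alpha_1))+\frac14\delta^2=f(\frac{\alpha_0+\alpha_1}2)$.
\end{proof}

\begin{cor} \label{cor-iso}
If $A\subseteq\cE$ is small, then
$$
\sum_{x\in\cE}\left(1-\frac{r_A(x)}d\right)=|N(A)|
\qquad\text{and}\qquad
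\sum_{x\in\cE}\left(1-\frac{r_A(x)}d\right)\sqrt{r_A(x)}\geq\frac{|N(A)|}4.
$$
\end{cor}

\begin{proof}
Let $g=|N(A)|$, and let $G_i\subseteq\cE$ be the image of $N(A)$ under flipping coordinate $i$. Each $x\in\cE$ lies in exactly $d-r_A(x)$ of the sets $G_1,\dots,G_d$. This gives the identity, and it reduces the inequality to showing that $\Sigma_i:=\sum_{x\in G_i}\sqrt{r_A(x)}\geq g/4$ for each $i$.

Deleting coordinate $i$ identifies each of $\cE$ and $\cO$ with $\{0,1\}^{d-1}$. It sends $G_i$ and $N(A)$ to the same set $D$, and on $G_i$ it turns $r_A$ into $h_D$. So $\Sigma_i\geq g(1-g/n)$ by Lemma \ref{lem-tal}, which suffices if $g\leq3n/4$. If $g>3n/4$, then $\Sigma_i\geq|G_i\setminus[A]|\geq g-n/2\geq g/3$.
\end{proof}

Here is the main lemma.

\begin{lemma} \label{lem-main}
For every $g\geq1$,
$$
\sum_{A\in\cP,\ |N(A)|=g}w(A)\leq n\,q^{g/(50\sqrt d)}.
$$
\end{lemma}

We use it through the following consequence. Put
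$$
t_k=n(2d^2)^{k-1}\gl^kq^{dk-k(k-1)}.
$$

\begin{cor} \label{cor-tail}
For $1\leq j\leq d/4$,
$$
\sum_{A\in\cP,\ |A|\geq j}|A|\,w(A)\leq2jt_j+q^{2d}.
$$
\end{cor}

\begin{proof}
Two vertices have at most two common neighbours, so a set of $k$ even vertices has at least $dk-k(k-1)$ neighbours. By Lemma \ref{lem-trees} with $\Delta=d^2/2$, the members of $\cP$ of size $k$ therefore have total weight at most $t_k$. For $k\leq d/4$ we have $(k+1)t_{k+1}/(kt_k)\leq4d^2\gl q^{d/2}\leq1/2$, so the sizes from $j$ to $d/4$ contribute at most $2jt_j$.

A larger set contains $\lfloor d/4\rfloor$ vertices and so has at least $d^2/6$ neighbours. Since $|A|,|N(A)|\leq n$, Lemma \ref{lem-main} bounds the contribution of these sets by $n^3q^{d^{3/2}/300}$. By (\ref{s-large}) this is at most $q^{d^{3/2}/600}\leq q^{2d}$.
\end{proof}

\section{Proofs of the main theorems} \label{sec-proofs}

All error terms will be expressed through $\eta:=t_2=2d^2n\gl^2q^{2d-2}$. From Corollary \ref{cor-tail} and the definitions,
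\begin{equation} \label{eta}
\sum_{A\in\cP,\ |A|\geq2}|A|\,w(A)\leq5\eta,\qquad\frac{d^2\mu^2}n\leq\eta,\qquad\eta=o(\mu).
\end{equation}
In ranges (\ref{r1})--(\ref{r3}) we have $1+\gl\geq\sqrt2\,(1+(1+\varepsilon)\log d/d)$ for some fixed $\varepsilon>0$, so $\eta\leq d^22^dq^{2d-4}=O(d^{-2\varepsilon})=o(1)$. Also $\mu=p(2q)^{d-1}$ tends to $0$ in range (\ref{r1}), to $\frac12e^{-k/2}$ if $\gl=1+(k+o(1))/d$, and to infinity in ranges (\ref{r3}) and (\ref{r4}).

\subsection{Proof of Theorem \ref{thm-Z}}

Let $\Xi$ be the sum of $w(A)$ over all small $A\subseteq\cE$. Let $\bA$ be a random small subset of $\cE$ with $\Pr(\bA=A)=w(A)/\Xi$, and let $X$ be the number of its $2$-components of size one. Deleting a $2$-component $C$ from a small set leaves a small set and divides the weight by $w(C)$. Hence
\begin{equation} \label{peierls}
\Pr(C\text{ is a $2$-component of }\bA)\leq w(C)\qquad(C\in\cP),
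\end{equation}
and by (\ref{eta}),
\begin{equation} \label{meanA}
\E(|\bA|-X)\leq5\eta,\qquad\E|\bA|\leq\mu+5\eta=(1+o(1))\mu.
\end{equation}

\begin{lemma} \label{lem-poisson}
We have $(1-o(1))e^{\mu-\eta}\leq\Xi\leq e^{\mu+5\eta}$ and, uniformly in $k\geq0$,
\begin{equation} \label{poisson}
\Pr(X=k)\leq(1+o(1))\,e^{6\eta}\cdot e^{-\mu}\frac{\mu^k}{k!}.
\end{equation}
\end{lemma}

\begin{proof}
A single vertex has weight $\mu/n$. So the small sets with exactly $k$ $2$-components of size one have total weight at most
$$
\binom nk\left(\frac\mu n\right)^k\prod_{C\in\cP,\ |C|\geq2}(1+w(C))\leq\frac{\mu^k}{k!}e^{5\eta}.
$$
Summing over $k$ gives the upper bound on $\Xi$. Since $w(A)\geq(\mu/n)^{|A|}$ for every $A$,
$$
\Xi\geq\sum_{k\leq n/(2d)}\binom nk\left(\frac\mu n\right)^k
\geq\left(1-\frac{2d\mu}n\right)\left(1+\frac\mu n\right)^n\geq(1-o(1))e^{\mu-\eta}.
$$
The second inequality is Markov's, for a binomial variable of mean at most $\mu$, and the third uses $\log(1+x)\geq x-x^2$. Dividing the first display by the second gives (\ref{poisson}).
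\end{proof}

Given $\bA$, form $\bB$ by taking each vertex of $\cO\setminus N(\bA)$ independently with probability $p$. Conditionally on $\bA$, its size has mean $pn-p|N(\bA)|$ and variance at most $n$. So (\ref{meanA}) gives
\begin{equation} \label{meanB}
\E\big||\bB|-pn\big|\leq\sqrt n+2d\mu.
\end{equation}
Both this bound and $\E|\bA|$ are $o(pn)$. Thus a.a.s. $|\bB|=(1+o(1))pn$ and $|\bB|>|\bA|$. Let $J$ be either $\bA\cup\bB$ or its image under flipping the first coordinate, according to the toss of a fair coin.

\begin{lemma} \label{lem-transfer}
We have $Z_\gl(Q_d)\sim2(1+\gl)^n\Xi$. If $I$ has distribution ${\rm hc}(\gl)$, then $\Pr(I\in\cB)\leq(1+o(1))\Pr(J\in\cB)$, uniformly over families $\cB$ of independent sets.
\end{lemma}

\begin{proof}
Put $Z=Z_\gl(Q_d)$ and $Z^*=2(1+\gl)^n\Xi$. The set $\bA\cup\bB$ equals a given independent set $U$ with probability $2\gl^{|U|}/Z^*$ if $U\cap\cE$ is small, and with probability $0$ otherwise. By Lemma \ref{lem-side}, $\Pr(J=U)\geq\gl^{|U|}/Z^*$ for every independent $U$. Hence $Z\leq Z^*$ and $\Pr(I\in\cB)\leq(Z^*/Z)\Pr(J\in\cB)$. By symmetry, the sets with $|U\cap\cO|>|U\cap\cE|$ contribute at most $Z/2$ to $Z$. Therefore $Z/Z^*\geq\Pr(|\bB|>|\bA|)=1-o(1)$.
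\end{proof}

The two lemmas give
$$
Z_\gl(Q_d)=(2+o(1))(1+\gl)^ne^{\mu+O(\eta)}.
$$
Theorem \ref{thm-Z} now follows from the behaviour of $\mu$ and $\eta$ recorded at the start of this section. \qed

\subsection{Proof of Theorem \ref{thm-thresh}} \label{sec-thresh}

By Lemma \ref{lem-transfer}, the laws of $I$ and $J$ are at total variation distance $o(1)$. As $|\bB|>|\bA|$ a.a.s., we may replace $I_{\min}$ by $\bA$ and $I_{\max}$ by $\bB$.

In ranges (\ref{r1})--(\ref{r3}) we have $\eta=o(1)$. Then $d\mu=o(\sqrt n)$ by (\ref{eta}), so (\ref{max123}) follows from (\ref{meanB}) and Markov's inequality. By (\ref{meanA}), a.a.s. $|\bA|=X$. By (\ref{poisson}), the law of $X$ is at total variation distance $o(1)$ from the Poisson law of mean $\mu$. This proves parts 1 and 2, and part 3 follows from Chebyshev's inequality for the Poisson law.

In range (\ref{r4}) we have $\mu\leq(2q)^d$, so (\ref{max4}) follows from (\ref{meanB}) in the same way. For fixed $0<\varepsilon<1$, (\ref{poisson}) and the Chernoff bound for the Poisson law give
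$$
\Pr(|X-\mu|>\varepsilon\mu)\leq(2+o(1))e^{6\eta-\varepsilon^2\mu/3}=o(1),
$$
because $\eta=o(\mu)$ and $\mu\to\infty$. Also $|\bA|-X=o(\mu)$ a.a.s., by (\ref{meanA}). This proves part 4. \qed

\medskip

To see that (\ref{max4}) needs its second term, suppose that the first is $O(2^{d/2})$ along a subsequence. This happens, for example, at $\gl=\sqrt2-1+\sqrt2(\log d+2\log\log d)/d$. Along the subsequence $\gl\to\sqrt2-1$, and a.a.s. the conditional law of $|\bB|$ given $\bA$ is binomial with variance of order $2^d$. By the central limit theorem, no interval of length $O(2^{d/2})$ contains $|\bB|$ a.a.s.

\subsection{Proof of Theorem \ref{thm-more}}

The first two assertions of part 1 were proved above, since the number of $2$-components of $\bA$ lies between $X$ and $|\bA|$. The third follows from (\ref{peierls}) and Corollary \ref{cor-tail}, because $t_{m+1}=O(d^{2m}(2q^{m+1})^d)=o(1)$.

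For part 2, symmetry shows that each even vertex lies in $\bA$ with probability $\E|\bA|/n$. So Lemma \ref{lem-transfer} and (\ref{meanA}) give $\Pr(u,y\in I)\leq(1+o(1))\gl q^d$. A.a.s. $|I|\geq(1-o(1))pn$, so $\Pr(y\in I)=\E|I|/(2n)\geq(1-o(1))p/2$. Dividing gives the first bound. Applying it, with the parities exchanged, to each neighbour of $u$ gives
$$
\Pr(u\in I\mid v\in I)=p\Pr(N(u)\cap I=\emptyset\mid v\in I)=p\,(1-O(dq^{d-1}))\sim p,
$$
which is the second. \qed

\section{Proof of Lemma \ref{lem-main}} \label{sec-main}

We first put Corollary \ref{cor-iso} into the form in which it will be used.

\begin{lemma} \label{lem-soft}
Let $A,S\subseteq\cE$ with $A$ small, and let $0\leq\kappa\leq\min\{b,1/\sqrt d\}$. Then
$$
\sum_{x\in S}e^{-br_A(x)}\leq\left(1-\frac\kappa{12}\right)|N(A)|+|S|e^{-bd/2}.
$$
\end{lemma}

\begin{proof}
For an integer $0\leq r\leq d$ we have $\kappa\sqrt r\leq\min\{br,1\}$. Since $e^{-t/2}\leq1-t/3$ on $[0,1]$, it follows that $e^{-br/2}\leq1-\kappa\sqrt r/3$. By convexity, also $e^{-br/2}\leq(1-r/d)+e^{-bd/2}$. Multiplying the two bounds gives
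$$
e^{-br}\leq\left(1-\frac rd\right)\left(1-\frac{\kappa\sqrt r}3\right)+e^{-bd/2}.
$$
Take $r=r_A(x)$ and sum over $x\in S$. The product on the right is nonnegative, so its sum may be extended to all of $\cE$, where Corollary \ref{cor-iso} applies.
\end{proof}

The next lemma is the interpolation described in Section \ref{sec-overview}.

\begin{lemma} \label{lem-interp}
Let $\beta=s+\frac{2\log d}d-\frac s{24\sqrt d}$. For every $S\subseteq\cE$,
$$
\sum_{A\subseteq S\ {\rm small}}\gl^{|A|}e^{-\beta|N(A)|}\leq e^{4|S|/d^2}.
$$
\end{lemma}

\begin{proof}
Let $\cF$ be the family of small subsets of $S$. For $0\leq u\leq s$ put
$$
b=b(u)=\frac{2\log d}d+u-\frac{u^2}{24s\sqrt d},\qquad
W_u(A)=(e^u-1)^{|A|}e^{-b|N(A)|},
$$
and $\Psi(u)=\sum_{A\in\cF}W_u(A)$. Then $\Psi(0)=1$, and $\Psi(s)$ is the sum to be bounded.

The derivative of $(e^u-1)^k$ is $k(e^u-1)^k+k(e^u-1)^{k-1}$, and for $x\in A$ we have $|N(A)|=|N(A\setminus x)|+r_{A\setminus x}(x)$. Therefore
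$$
\frac{\partial}{\partial u}W_u(A)=\big(|A|-b'|N(A)|\big)W_u(A)+\sum_{x\in A}W_u(A\setminus x)\,e^{-br_{A\setminus x}(x)}.
$$
Sum over $A\in\cF$. Since $\cF$ is closed under taking subsets, the last terms add up to at most $\sum_{A\in\cF}W_u(A)\sum_{x\in S\setminus A}e^{-br_A(x)}$. Also $|A|=\sum_{x\in A}e^{-br_A(x)}$, because $r_A$ vanishes on $A$. Hence
\begin{equation} \label{derivative}
\Psi'(u)\leq\sum_{A\in\cF}W_u(A)\left(\sum_{x\in S}e^{-br_A(x)}-b'|N(A)|\right).
\end{equation}

Now $b'=1-\kappa/12$, where $\kappa=u/(s\sqrt d)\leq1/\sqrt d$. Moreover $b\geq\frac{2\log d}d+\frac u2\geq\kappa$, as $s\sqrt d\geq2$. So Lemma \ref{lem-soft} applies, the terms in $|N(A)|$ cancel, and (\ref{derivative}) yields
$$
\frac{\Psi'(u)}{\Psi(u)}\leq|S|e^{-bd/2}\leq\frac{|S|}d\,e^{-ud/4}.
$$
Integrating from $0$ to $s$ gives $\log\Psi(s)\leq4|S|/d^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-main}]
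For each $A\in\cP$ with $|N(A)|=g$, fix a maximal set $T\subseteq A$ of vertices with pairwise disjoint neighbourhoods. Then $1\leq|T|\leq g/d$. By maximality $A$ is contained in $S=N(N(T))$, and $|S|\leq d^2|T|\leq dg$.

Since $A$ is $2$-linked and each of its vertices is within distance $2$ of $T$, the set $T$ is connected in the graph joining even vertices at distance at most $6$. That graph has maximum degree at most $d^6$. By Lemma \ref{lem-trees}, the number of possible sets $T$ is at most
$$
\sum_{1\leq k\leq g/d}n(4d^6)^{k-1}\leq n(4d^6)^{g/d}.
$$
We have $w(A)=\gl^{|A|}e^{-\beta g}\cdot e^{(\beta-s)g}$. So by Lemma \ref{lem-interp}, the sets $A$ that give any one $T$ have total weight at most $e^{4g/d+(\beta-s)g}$. Altogether,
$$
\sum_{A\in\cP,\ |N(A)|=g}w(A)\leq n\exp\left\{\frac{(4+\log4+8\log d)\,g}{d}-\frac{sg}{24\sqrt d}\right\}.
$$
By (\ref{s-large}), the first term in the exponent is at most $10g\log d/d\leq sg/(50\sqrt d)$. As $\frac1{24}-\frac1{50}\geq\frac1{50}$ and $q=e^{-s}$, the lemma follows.
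\end{proof}

\end{document}
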